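\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\fEM}{\mathsf{fEM}_{<\infty}}
\newcommand{\fRT}{\mathsf{fRT}_{<\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Erd\H{o}s--Moser and $I\Sigma_2$ via cheapest covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner and Yokoyama proved that the Erd\H{o}s--Moser principle for arbitrarily many colors is $\Pi^1_1$-conservative over $I\Sigma^0_2$. We derive this from Harrington's theorem on weak K\"onig's lemma and one short lemma about partitions of finite intervals. The proof needs no Mathias forcing, cohesive sets, coded $\omega$-models or low basis theorem.

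The same lemma gives conservativity over $B\Sigma^0_2$, which yields their theorem that the principle does not imply $I\Sigma^0_2$. We also give a short proof that the complementary Ramsey principle implies $B\Sigma^0_3$.
\end{abstract}

\maketitle

\section{Introduction}

The first-order strength of Ramsey's theorem for pairs depends on the number of colors. With two colors it is $\Pi^1_1$-conservative over $\RCA+I\Sigma^0_2$ \cite{CJS}. With arbitrarily many it implies $B\Sigma^0_3$ \cite{Hirst}, and is $\Pi^1_1$-conservative over that scheme \cite{SY}. The two-color theorem is the conjunction of the Erd\H{o}s--Moser principle $\mathsf{EM}$ and the ascending-descending sequence principle $\mathsf{ADS}$ \cite{BW,LST}. Towsner and Yokoyama \cite{TY} extended this decomposition to arbitrarily many colors, and located the extra strength in the second half.

We use their definitions, identifying a number $d$ with $\{0,\dots,d-1\}$.

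\begin{definition}
A coloring $c:[\N]^2\to d$ is \emph{fallow} on a set $X$ if $c(x,z)\in\{c(x,y),c(y,z)\}$ for all $x<y<z$ in $X$. When $c$ is understood, we call $X$ itself fallow.

$\fEM$ states that for every $d$, every $c:[\N]^2\to d$ has an infinite fallow set.

$\fRT$ states that for every $d$, every $c:[\N]^2\to d$ which is fallow on $\N$ has an infinite homogeneous set.
\end{definition}

There are three results in \cite{TY}. The second is the main one, and our chief purpose is to simplify its proof. A sentence is $\tilde\Pi^0_3$ if it has the form $\forall X\,\varphi(X)$ with $\varphi$ a $\Pi^0_3$ formula.

\begin{theorem}\label{thm:lower}
$\RCA+\fRT$ proves $B\Sigma^0_3$.
\end{theorem}

\begin{theorem}\label{thm:main}
$\RCA+I\Sigma^0_2+\fEM$ is $\Pi^1_1$-conservative over $\RCA+I\Sigma^0_2$.
\end{theorem}

\begin{theorem}\label{thm:pi3}
$\WKL+\fEM$ is $\tilde\Pi^0_3$-conservative over $\RCA$. In particular it does not prove $I\Sigma^0_2$.
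\end{theorem}

Fallow colorings are transitive, so all three statements pass to the transitive variants considered in \cite{TY}.

The original proof of Theorem \ref{thm:main} controls the second jump of a solution, using forcing conditions with eight components. The simplest proof we know of is due to Ikari and Yokoyama \cite[Section 3.2]{IY}, who control only the first jump. They reduce to stable colorings by a separate construction of cohesive sets. They then fix two nested coded $\omega$-models of $\WKL$, the inner one low, and carry out Mathias forcing with reservoirs from the inner model.

We also control the first jump, and Theorem \ref{thm:jump} below is a form of \cite[Theorem 3.5]{IY}. But we work with an arbitrary coloring and with finite sets only, until a single application of weak K\"onig's lemma at the end. The machinery just listed is replaced by one minimization: we put prices on the pieces of a partition of an interval, and take a cheapest partition. The whole proof is in Section \ref{sec:cons}, which is independent of the other sections. It quotes only Post's theorem and Harrington's theorem.

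Several ingredients come from earlier work. First-jump control is from \cite{CJS}. Preserving induction by placing the jump in a model of weak K\"onig's lemma is the method of \cite{Belanger,FKWY,LPY,IY}. Keeping a finite family of initial segments, one for each piece of a partition, goes back to \cite{LST,TY}; a related tree of initial segments appears in \cite{Patey}. The rule for joining two fallow sets is the standard one for $\mathsf{EM}$. Deciding many computations at once is Shore blocking, as in \cite{CSY}. The step we have not seen elsewhere is the use of a cheapest partition in Lemma \ref{lem:key}.

That lemma also gives the following, from which we deduce Theorem \ref{thm:pi3} without any calculation with $\alpha$-large sets. (We do not recover the numerical bounds of \cite{TY}, since sharpened in \cite{LP}.)

\begin{theorem}\label{thm:bsigma}
$\WKL+B\Sigma^0_2+\fEM$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_2$.
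\end{theorem}

This answers the first question in \cite[Section 5]{TY}. Patey \cite{Patey} reports a recent proof by Hwang that $\mathsf{RT}^2_2$, and hence $\mathsf{EM}$, is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_2$. We know Hwang's work only from that report. We therefore cannot say whether it covers arbitrarily many colors or shares ideas with our argument, and we claim no priority for Theorem \ref{thm:bsigma}.

\section{Implication}

The 2018 preprint \cite{TY} proves Theorem \ref{thm:lower} by coloring $a<b$ with the largest $j$ that maximizes $\min_{a\le z<b}h(j,z)$, for a suitable $h$. This coloring is transitive but need not be fallow: if $h(\cdot,0)=(2,0,1)$ and $h(\cdot,1)=(0,2,1)$, then the three pairs from $\{0,1,2\}$ get different colors. We use another coloring.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Any coloring of the form $c(x,y)=h(x)$ is fallow. So $\fRT$ implies the infinite pigeonhole principle, and hence $B\Sigma^0_2$ \cite{Hirst}. We prove $B\Pi^0_2$, which is equivalent to $B\Sigma^0_3$. Suppose that $d\ge1$ and
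\[\forall j<d\ \exists b\ \forall u\ \psi(j,b,u),\]
where $\psi$ is $\Sigma^0_1$. Let $g(j,n)$ be the least $b<n$ with $\forall u<n\,\psi(j,b,u)$, or $n$ if there is none. Let $f(n)$ be the least $j<d$ maximizing $g(j,n)$. These functions are only definable, but bounding the existential quantifier of $\psi$ by $s$ gives a computable approximation $f_s(n)$. By $\Sigma^0_1$ induction, for every $n$ there is a stage after which $f_s$ agrees with $f$ on $[0,n]$.

For $x<y$, let $\delta(x,y)$ be the least $k<x$ such that $s\mapsto f_s(k)$ is not constant on $[x,y]$, or $x$ if there is none. Put
\[c(x,y)=f_y(\delta(x,y)).\]
For $x<y<z$ we have $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$. If the minimum is $\delta(y,z)$, then $c(x,z)=c(y,z)$. Otherwise it is $k=\delta(x,y)<\delta(y,z)$, so $f_z(k)=f_y(k)$ and $c(x,z)=c(x,y)$. Thus $c$ is fallow.

Let $H$ be infinite and homogeneous with color $i$. Given $n$, choose $x>n$ in $H$ beyond the stage at which $f_s$ settles on $[0,n]$. Then choose $y>x$ in $H$ beyond the stage at which it settles on $[0,x]$. We get $\delta(x,y)>n$ and $f(\delta(x,y))=i$. So $f(n)=i$ for arbitrarily large $n$.

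Fix $b$ with $\forall u\,\psi(i,b,u)$. If $n>b$ and $f(n)=i$, then $g(j,n)\le g(i,n)\le b$ for all $j<d$. Hence for each $j<d$ there are arbitrarily large $n$ with $\exists b'\le b\,\forall u<n\,\psi(j,b',u)$. By $B\Sigma^0_2$, it follows that $\exists b'\le b\,\forall u\,\psi(j,b',u)$.
\end{proof}

\section{Conservativity}\label{sec:cons}

We write $X'=\{i\mid\Phi^X_i(i){\downarrow}\}$, and say that $X'$ \emph{exists} in a model if it is one of the model's sets. ``Computable from $X$'' means $\Delta^0_1$ in $X$, with number parameters. We use two textbook results.

\smallskip\noindent
\emph{Post's theorem} \cite[Chapter I]{HP}. A relation which is $\Sigma^0_1$ in $X$ is computable from $X'$, so a formula which is $\Sigma^0_2$ in $X$ is equivalent to one which is $\Sigma^0_1$ in $X'$. Conversely, under $B\Sigma^0_2$, a formula which is $\Sigma^0_1$ in $X\oplus X'$ is equivalent to one which is $\Sigma^0_2$ in $X$.

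\smallskip\noindent
\emph{Harrington's theorem} \cite[Theorem IX.2.1]{Simpson}. For every countable model $(M,\cS)$ of $\RCA$ there is a countable $\cT\supseteq\cS$ with $(M,\cT)\models\WKL$.

\subsection{Motivation}

A set satisfies $\Sigma^0_2$ induction if its jump satisfies $\Sigma^0_1$ induction. It is therefore enough to build, inside a model of $\WKL$, a fallow set whose jump exists.

To extend an initial segment $F$, we would like a block $E$ which makes as many computations halt as possible, so that no later block can add another. To keep the set fallow, we also need each later point $y$ to see $E$ in a single color. The obstacle is that splitting the available points by the $d$ values of $c(\cdot,y)$ might lower the number of computations achievable in every class. So we charge $(d+1)^r$ for a set of points that can achieve $r$ computations. A split of the harmful kind then saves money, and in a cheapest partition no such split is possible.

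\subsection{Covers}

Work in $\RCA$. Fix a coloring $c:[\N]^2\to d$ and a set $Z$ which computes it. The letters $D,E,F,X,Y$ denote finite sets in this subsection, and $E<D$ means that each element of $E$ is below each element of $D$. We need one fact about fallow sets:
\begin{equation}\label{eq:join}
\text{if $E<D$ are fallow and $c$ is constant on $E\times D$, then $E\cup D$ is fallow.}
\end{equation}
Indeed, if $x<y<z$ with $x\in E$ and $z\in D$, then $c(x,z)=c(y,z)$ when $y\in E$, and $c(x,z)=c(x,y)$ when $y\in D$.

Let $J_b(F)$ be the set of $i<b$ such that $\Phi_i^{Z\oplus F}(i)$ halts within $\max F$ steps, with $J_b(\emptyset)=\emptyset$. As usual, a computation of $t$ steps queries only numbers below $t$. So $J_b$ is monotone: $J_b(F)\subseteq J_b(F\cup E)$ whenever $F<E$.

\begin{definition}
Let $F<X$. We call $X$ \emph{$b$-safe over $F$} if for every fallow $E\subseteq X$, the set $F\cup E$ is fallow and $J_b(F\cup E)=J_b(F)$.
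\end{definition}

\begin{definition}
A \emph{state} is a triple $(\cA,m,b)$, where $b\le m$ and $\cA$ is a family of subsets of $[0,m)$. Relative to this state, a \emph{cover} of an interval $[m,s)$ is a set of pairs $(F,X)$ such that $F\in\cA$, each $X$ is nonempty and $b$-safe over its $F$, and the sets $X$ partition $[m,s)$.

The state is \emph{good} if for every $s\ge m$, the interval $[m,s)$ has a cover with at most $md^m$ pairs. For $n>m$, its \emph{successor at $n$} is the state $(\cA[n],n,m)$, where $\cA[n]$ consists of the fallow sets $F\cup E$ with
\[F\in\cA,\qquad \emptyset\ne E\subseteq[m,n),\qquad J_b(F\cup E)=J_b(F).\]
\end{definition}

\begin{lemma}[$\RCA$]\label{lem:key}
Every good state has a good successor.
\end{lemma}

\begin{proof}
Let $(\cA,m,b)$ be good. Define the \emph{rank} of a pair $(F,X)$ by
\[r(F,X)=\max\{\,|J_m(F\cup E)|\ :\ E\subseteq X\text{ is fallow}\,\}\le m.\]
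The \emph{price} of the pair is $(d+1)^{r(F,X)}$, and the price of a cover is the sum of the prices of its pairs. Let $w(s)$ be the least price of a cover of $[m,s)$.

Shrinking $X$ preserves safety and does not raise the rank. So a cover can be restricted to a shorter interval, dropping empty pieces, at no extra cost. Thus $w$ is nondecreasing. It is also bounded, by $md^m(d+1)^m$. By $\Sigma^0_1$ induction there is an $n>m$ such that $w(s)=w(n)$ for all $s\ge n$. We show that the successor at $n$ is good. Fix $s\ge n$ and a cover $\cC$ of $[m,s)$ of price $w(n)$.

\smallskip\noindent
\emph{Claim. For every $(F,X)\in\cC$ and every $g:[m,n)\to d$, there is a nonempty fallow $E\subseteq X\cap[m,n)$ such that $g$ is constant on $E$ and $|J_m(F\cup E)|=r(F,X)$.}
\smallskip

Suppose not. Split $X\cap[m,n)$ into its nonempty $g$-classes $X_j$, of which there are at most $d$. The maximum defining $r(F,X_j)$ is attained at a nonempty $E$, since singletons are fallow and $J_m$ is monotone. Hence $r(F,X_j)<r(F,X)$, and the pairs $(F,X_j)$ together cost at most $d/(d+1)$ times the price of $(F,X)$. Put them in place of $(F,X)$, and restrict the other pairs of $\cC$ to $[m,n)$. This gives a cover of $[m,n)$ of price less than $w(n)$, a contradiction. The claim follows.

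In particular every piece $X$ meets $[m,n)$, so $\cC$ has at most $n$ pairs. For each $(F,X)\in\cC$, sort the points $y\in X\cap[n,s)$ by the function $c(\cdot,y):[m,n)\to d$. This partitions $[n,s)$ into at most $nd^n$ nonempty classes.

Let $Y\subseteq X$ be one of these classes, let $g$ be the function its points share, and take $E$ from the claim. Since $X$ is $b$-safe over $F$, we have $F\cup E\in\cA[n]$. Let $D\subseteq Y$ be fallow. The coloring $c(x,y)=g(x)$ is constant on $E\times D$, so by \eqref{eq:join}, $E\cup D$ is a fallow subset of $X$. Therefore $F\cup E\cup D$ is fallow, and
\[|J_m(F\cup E\cup D)|\le r(F,X)=|J_m(F\cup E)|.\]
By monotonicity, $J_m(F\cup E\cup D)=J_m(F\cup E)$. So $Y$ is $m$-safe over $F\cup E$, and the pairs $(F\cup E,Y)$ form the required cover of $[n,s)$.
\end{proof}

\subsection{The Tree}

\begin{theorem}[$\WKL$]\label{thm:jump}
Suppose that $Z$ computes $c:[\N]^2\to d$ and that $Z'$ exists. Then there is an infinite fallow set $G$ such that $(Z\oplus G)'$ exists.
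\end{theorem}

\begin{proof}
Goodness is $\Pi^0_1$ in $Z$, so the good states form a set. The state $(\{\emptyset\},1,0)$ is good, because every finite set is $0$-safe over $\emptyset$. Start from it, and always pass to the good successor with the least $n$. By Lemma \ref{lem:key} and primitive recursion, this defines a sequence of good states $(\cA_e,m_e,b_e)$. The $m_e$ are strictly increasing, and $b_{e+1}=m_e$.

Each $\cA_e$ is nonempty, since $[m_e,m_e+1)$ has a cover. If $F\in\cA_{e+1}$, then $F\cap[0,m_e)\in\cA_e$. So the tree of binary strings $\sigma$ such that
\[\{x<m_e\mid\sigma(x)=1\}\in\cA_e\quad\text{whenever }m_e\le|\sigma|\]
is infinite. Let $G$ be a path, viewed as a set, and put $F_e=G\cap[0,m_e)\in\cA_e$.

By the definition of a successor, $F_{e+1}$ is fallow, properly extends $F_e$, and satisfies $J_{b_e}(F_{e+1})=J_{b_e}(F_e)$. So $G$ is infinite and fallow. As the $b_e$ increase, $J_{b_e}(F_t)=J_{b_e}(F_e)$ for all $t\ge e$. Every halting computation from $Z\oplus G$ is seen by some $F_t$, so
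\[(Z\oplus G)'\cap[0,b_e)=J_{b_e}(F_e).\]
The $b_e$ are unbounded, so $(Z\oplus G)'$ exists by $\Delta^0_1$ comprehension.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be arithmetical, and suppose that $\RCA+I\Sigma^0_2$ does not prove $\forall X\,\varphi(X)$. Take a countable model of this theory, with first-order part $M$, containing a set $A$ such that $\neg\varphi(A)$. By Post's theorem, $\Sigma^0_1$ induction holds relative to $A\oplus A'$. So the subsets of $M$ computable from $A\oplus A'$ form a model of $\RCA$. By Harrington's theorem, extend it to a countable model $(M,\cT)$ of $\WKL$.

We choose sets $Z_t\in\cT$ with $Z_t'\in\cT$, for $t\in\omega$, beginning with $Z_0=A$. At step $t$, take a coloring computable from $Z_t$, apply Theorem \ref{thm:jump} in $(M,\cT)$ to get $G$, and put $Z_{t+1}=Z_t\oplus G$. As $\cT$ is countable, we can arrange that every coloring $[M]^2\to d$, with $d\in M$, which is computable from some $Z_t$ is treated at some step.

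Let $\cI$ consist of the sets computable from some $Z_t$. Then $(M,\cI)$ satisfies $\Delta^0_1$ comprehension, $\fEM$ and $\neg\varphi(A)$. A $\Sigma^0_2$ formula with parameters in $\cI$ is equivalent to one which is $\Sigma^0_2$ in some $Z_t$, and so to one which is $\Sigma^0_1$ in $Z_t'\in\cT$. Induction therefore holds for it. Thus $\RCA+I\Sigma^0_2+\fEM$ does not prove $\forall X\,\varphi(X)$.
\end{proof}

\section{Conservativity without $I\Sigma^0_2$}

We now run the same construction in a weaker ambient model. The theory $\RCA^*$ is obtained from $\RCA$ by replacing $\Sigma^0_1$ induction with $\Delta^0_0$ induction and the totality of exponentiation. It proves $B\Sigma^0_1$. Adding weak K\"onig's lemma gives $\WKL^*$ \cite{SS}.

\begin{lemma}\label{lem:star}
Theorem \ref{thm:jump} is provable in $\WKL^*$.
\end{lemma}

\begin{proof}
The finite searches in Section \ref{sec:cons} have elementary bounds, and $\Sigma^0_1$ induction is needed in only two places.

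The first is the choice of $n$ in Lemma \ref{lem:key}. The range of $w$ is $\Sigma^0_1$ in $Z$, so it is a set because $Z'$ exists. Being bounded, it has a maximum, as required.

The second is the recursion in Theorem \ref{thm:jump}. Call a finite sequence of states a \emph{run} if it obeys that recursion from the initial state. The runs form a set. By $\Delta^0_0$ induction any two runs agree where both are defined, and by Lemma \ref{lem:key} every run can be lengthened. Thus $(\cA_e,m_e,b_e)$ is defined for $e$ in an initial segment of $\N$ closed under successor, possibly a proper one.

The $m_e$ are nevertheless unbounded. Suppose they were all below $N$. Then every run would have length at most $N$, and a code bounded by an elementary function of $N$. So ``there is a run of length $l+1$'' would be a bounded formula with a set parameter. By $\Delta^0_0$ induction it would hold for $l=N$, a contradiction. Since $b_{e+1}=m_e$, the $b_e$ are unbounded too.

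The rest of the proof now applies, with $e$ and $t$ ranging over the indices for which a state is defined. The tree and $(Z\oplus G)'$ are still $\Delta^0_1$, since to decide membership we can search for a run that reaches past a given number. The remaining inductions are bounded inductions along a single run.
\end{proof}

\subsection*{The conservation proof}

We use four known facts. In (1) and (3), $M$ is the first-order part of a countable model of $\RCA+B\Sigma^0_2$, and $Z$ is a set of that model.
\begin{enumerate}
\item The subsets of $M$ computable from $Z\oplus Z'$ form a model of $\RCA^*$; see \cite{Belanger,FKWY}.
\item Every countable model of $\RCA^*$ extends to a countable model of $\WKL^*$ with the same first-order part \cite{SS}.
\item Every infinite binary tree computable from $Z$ has a path $G\subseteq M$ with $(Z\oplus G)'$ computable from $Z'$. This is H\'ajek's formalized low basis theorem \cite{Hajek}; see also \cite[Section 2]{Patey}.
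\item $\RCA+B\Sigma^0_2$ is $\tilde\Pi^0_3$-conservative over $\RCA$. This is due to Paris and Friedman; see \cite{HP,PY}.
\end{enumerate}
Fact (3) serves only to add $\WKL$ to the conclusion.

\begin{proof}[Proof of Theorem \ref{thm:bsigma}]
Take a countable model of $\RCA+B\Sigma^0_2+\neg\varphi(A)$, with $\varphi$ arithmetical and first-order part $M$. By (1) and (2), there is a countable $(M,\cT)\models\WKL^*$ containing $A$ and $A'$.

Suppose that $Z,Z'\in\cT$. Every relation which is $\Sigma^0_1$ or $\Pi^0_1$ in $Z$ is then a set in $\cT$. Since $(M,\cT)$ satisfies $\Delta^0_0$ induction and $B\Sigma^0_1$, both $I\Sigma^0_1$ and $B\Pi^0_1$ hold relative to $Z$. So the sets computable from $Z$ form a model of $\RCA+B\Sigma^0_2$.

Build $Z_0=A,Z_1,\dots$ with $Z_t,Z'_t\in\cT$ as in the proof of Theorem \ref{thm:main}, now treating infinite binary trees as well as colorings. For a coloring, use Lemma \ref{lem:star}. For a tree, use (3); the path $G$ and the jump $(Z_t\oplus G)'$ are computable from $Z_t'$, and so lie in $\cT$. The sets computable from some $Z_t$ form a model of $\WKL+B\Sigma^0_2+\fEM+\neg\varphi(A)$.
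\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi3}]
Conservativity follows from Theorem \ref{thm:bsigma} and (4). The consistency of $I\Sigma_1$ is a $\Pi_1$ sentence which is provable from $I\Sigma^0_2$ but not in $\RCA$ \cite{HP,Simpson}. Hence $\WKL+\fEM$ does not prove $I\Sigma^0_2$.
\end{proof}

\section{Questions}

Kreuzer \cite{Kreuzer} showed that $\mathsf{EM}$ implies $B\Sigma^0_2$ over $\RCA$. By Theorem \ref{thm:bsigma}, then, $\mathsf{EM}$ and $\fEM$ have the same $\Pi^1_1$ consequences over $\RCA$. For each standard $d$, finitely many applications of $\mathsf{EM}$ give a fallow set for a $d$-coloring, but their number grows with $d$. We do not know whether this can be avoided.

\begin{question}
Does $\RCA+\mathsf{EM}$, or at least $\WKL+\mathsf{RT}^2_2$, prove $\fEM$?
\end{question}

\end{document}
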